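\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\k}{\Bbbk}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\newcommand{\abs}[1]{\left| #1 \right|}

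\begin{document}

\title[The defect of decomposability]{How far is the associated graded
Lie algebra of an arrangement group from decomposing?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be the group of a complex hyperplane arrangement, and let
$\delta_r$ be the amount by which the lower central series rank
$\phi_r(G)$ exceeds the sum of its local contributions. Papadima and
Suciu proved that $\delta_3=0$ forces $\delta_r=0$ for all $r$.
We remove the hypothesis: every arrangement satisfies
$\delta_r\le 73^{r-3}\delta_3^{\,r/2}$, whatever the number of
hyperplanes. There are arrangements with $\delta_3$ arbitrarily large
and $\delta_r\ge \delta_3^{(r-1)/2}$ for all $r\ge 3$, so the largest
possible exponential growth rate of $\delta_r$ has order
$\sqrt{\delta_3}$. We also prove that $\delta_{r+1}\le 6\delta_3\delta_r$,
for the holonomy Lie algebra over any field.
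\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
In this paper we estimate, for an arbitrary arrangement, the error in
the lower central series (LCS) formula of Papadima and Suciu \cite{PS06}.
Let $\A$ be a finite set of linear hyperplanes in $\C^{\ell}$, and let
$G$ be the fundamental group of its complement. We write:
\begin{itemize}
\item $\L_2(\A)$ for the set of flats of codimension $2$;
\item $\A_X$ for the set of hyperplanes containing $X\in\L_2(\A)$, and
$\mu(X)=\abs{\A_X}-1$;
\item $\gr(G)$ for the graded Lie algebra associated to the lower central
series of $G$, and $\phi_r(G)$ for the rank of $\gr_r(G)$;
\item $F_n$ and $\LL_n$ for the free group and free Lie algebra of rank $n$.
\end{itemize}
By a result of Falk \cite{Fa}, the integers
\begin{equation}
\label{eq:defect}
\delta_r=\phi_r(G)-\sum_{X\in\L_2(\A)}\phi_r(F_{\mu(X)}),\qquad r\ge 2,
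\end{equation}
are non-negative, and $\delta_2=0$. The rational form of the main theorem
of \cite{PS06} says that if $\delta_3=0$, then $\delta_r=0$ for all $r$.
It gives no information once $\delta_3>0$. We prove
(Theorem~\ref{thm:main}) that, for every arrangement and every $r\ge 3$,
\begin{equation}
\label{eq:mainintro}
\sum_{X}\phi_r(F_{\mu(X)})\ \le\ \phi_r(G)\ \le\
\sum_{X}\phi_r(F_{\mu(X)})+73^{r-3}\,\delta_3^{\,r/2}.
\end{equation}
The error term depends neither on the number of hyperplanes nor on the
multiplicities $\mu(X)$. We have not tried to optimize the constant.

\subsection{}
As in \cite{PS06}, the work is done in the holonomy Lie algebra
$\HH=\HH(\A)$. This Lie algebra over $\Z$ has a generator $a$ of degree
$1$ for each hyperplane $a\in\A$, and relations
\begin{equation}
\label{eq:holo}
[a,z_X]=0\quad\text{for $a\in\A_X$}, \qquad\text{where}\quad
z_X=\sum_{b\in\A_X}b .
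\end{equation}
There is an epimorphism $\Psi\colon\HH\to\gr(G)$, which becomes an
isomorphism over $\Q$; see Kohno \cite{Ko} and Markl--Papadima \cite{MP}.
An arrangement is \emph{decomposable} if the analogue of $\delta_3$ for
$\HH\otimes\k$ vanishes for every field $\k$. In that case, by
\cite{PS06}, $\Psi$ is an isomorphism, and $\HH'=[\HH,\HH]$ is the
product of the Lie algebras $\LL'_{\mu(X)}$.

Earlier, Cohen and Suciu \cite{CS} had treated the Chen ranks, and
Schenck and Suciu \cite{SS} had shown that $\delta_3=0$ implies
$\delta_4=0$. Since then, Porter and Suciu \cite{PoS} have determined the
nilpotent quotients of the group of a decomposable arrangement, and Suciu
\cite{Su} has studied its Alexander invariant. Lima-Filho and Schenck
\cite{LS} have found the LCS ranks of all graphic arrangements.
The closest work to ours is that of L\"ofwall \cite{Lof}. He extends the
decomposition theorem to a wider class of Lie algebras, and allows the
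factors to come from larger closed sub-arrangements, provided that all
mixed brackets of degree $3$ vanish. We are not aware of an earlier bound
for $\delta_r$ in terms of a non-zero $\delta_3$.

\subsection{}
The square root in \eqref{eq:mainintro} is optimal. We exhibit
arrangements with $\delta_3$ as large as desired, for which
$\delta_r\ge\delta_3^{(r-1)/2}$ in all degrees $r\ge3$
(Theorem~\ref{thm:sharp}). Thus the inequality
\begin{equation}
\label{eq:rate}
\limsup_{r\to\infty}\ \delta_r^{1/r}\le 73\sqrt{\delta_3}
\end{equation}
is best possible, up to the constant.

Two questions remain open. For fixed $r$, we do not know where the best
exponent of $\delta_3$ lies between $(r-1)/2$ and $r/2$, although we
reduce the conjectural value $(r-1)/2$ to the single case $r=4$.
In positive characteristic, we obtain only the exponent $r-2$.

\subsection{}
The number $\delta_r$ is the rank of the degree $r$ piece of an ideal
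$N\subset\HH$. We show that $N\otimes\C$ is obtained from its pieces of
degrees $3$ and $4$ by bracketing repeatedly with $O(\sqrt{\delta_3})$
elements of degree $1$ and $O(\delta_3)$ elements of degree $2$.
The difficulty is that the local pieces of $\HH$ may be arbitrarily large,
and they interfere with the Jacobi identity. To get around them, we show
that $N_3$ is spanned by brackets of three lines which avoid a prescribed
point or line of the plane. These avoidance conditions are polynomial in
the equations of the lines, and this allows one small set of elements to
serve for all of them.

Replacing $[a,b]$ by $-[a,z_{a\cap b}-b]$, as we do throughout, is the
basic device of \cite{PS06} and \cite{Lof}. The way we select few
triangles is modeled on Lov\'asz's linear algebra method \cite{Lov}, and
Lemma~\ref{lem:rank} uses a classical argument on spaces of matrices of
bounded rank, cf.~\cite{Fl}.

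\section{The defect of an arrangement}
\label{sect:state}

Here we define the ideal $N$ and give the precise statements.

\subsection{}
\label{subsect:split}
We may assume $\abs{\A}\ge2$. For $X\in\L_2(\A)$, sending the generators
outside $\A_X$ to zero defines an epimorphism
$\pi_X\colon\HH\to\HH(\A_X)\cong\LL_{\mu(X)}\times\LL_1$.
Let $K_X$ be its kernel, and let $\HH(X)\subset\HH$ be the subalgebra
generated by $\A_X$. By \cite[Lemma~3.1]{PS06}, $\pi_X$ maps $\HH(X)$
isomorphically onto $\HH(\A_X)$, and it kills $\HH'(Y)$ for $Y\ne X$.
Consequently, the map $\pi'=(\pi_X)_X\colon\HH'\to\prod_X\HH'(\A_X)$ is
onto, and
\begin{equation}
\label{eq:split}
\HH'=N\oplus\bigoplus_{X\in\L_2(\A)}\HH'(X),
\qquad\text{where}\quad N=\ker\pi'=\HH'\cap\bigcap_X K_X ,
\end{equation}
as graded abelian groups. Note that $N$ is an ideal of $\HH$, and $N_2=0$.

\begin{definition}
The \emph{defect} of $\A$ in degree $r$, over a field $\k$, is
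$\delta_r^{\k}=\dim_{\k}N_r\otimes\k$.
\end{definition}

By Kohno's theorem, $\delta_r^{\Q}=\delta_r^{\C}$ is the number $\delta_r$
from \eqref{eq:defect}. In the language of \cite{PS06}, $\HH_r$ is
$\k$-decomposable when $\delta^{\k}_r=0$, and $\A$ is decomposable when
$N_3=0$.

\subsection{}
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\A$ be any complex hyperplane arrangement, and set $d=\delta_3$. Then:
\begin{enumerate}
\item\label{t1}
$\delta^{\k}_{r+1}\le 6\,\delta^{\k}_3\,\delta^{\k}_r$, for every field
$\k$ and all $r\ge3$.
\item\label{t2}
$\delta_r\le 72\sqrt d\;\delta_{r-1}+29\,d\,\delta_{r-2}$, for all $r\ge5$.
\item\label{t3}
For all $r\ge4$,
\begin{equation}
\label{eq:main}
\delta_r\ \le\ \big(73\sqrt d\,\big)^{r-4}\max\big\{\delta_4,\,73\,d^{3/2}\big\}
\ \le\ 73^{r-3}d^{\,r/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Inequalities \eqref{eq:mainintro} and \eqref{eq:rate} follow at once.
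In the other direction, we have:

\begin{theorem}
\label{thm:sharp}
For each $m\ge2$, there is an arrangement of $2m+2$ planes in $\C^3$ with
$\delta_3=m(m-1)$, $\delta_4\le 4\delta_3^{3/2}$, and
$\delta_r\ge\delta_3^{(r-1)/2}$ for all $r\ge3$.
\end{theorem}

For these arrangements, the first inequality in \eqref{eq:main} is an
equality up to a factor of at most $73^{r-3}$, in every degree.

\subsection{}
We record three consequences. The case $s=3$ of the first one is the
decomposition theorem of \cite{PS06}.

\begin{corollary}
\label{cor:single}
Suppose $N_s=0$ for some $s\ge3$. Then, in all degrees $r\ge s$, the group
$\HH_r$ is torsion-free and $\Psi$ is an isomorphism. Moreover,
$\gr_{\ge s}(G)\cong\prod_X\gr_{\ge s}(F_{\mu(X)})$, as graded Lie algebras.
\end{corollary}

\begin{corollary}
\label{cor:torsion}
If $N_3$ is generated by $g\ge1$ elements, then, for $r\ge3$, the torsion
subgroup of $\gr_r(G)$ is generated by $g(6g)^{r-3}$ elements.
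\end{corollary}

\begin{corollary}
\label{cor:asymp}
If some flat has $\mu(X)>\max\{1,73\sqrt{\delta_3}\}$, then the LCS
formula holds asymptotically:
$\phi_r(G)\sim\sum_X\phi_r(F_{\mu(X)})$ as $r\to\infty$.
\end{corollary}

\section{The kernel of $\pi'$}
\label{sect:kernel}

In this section we fix a field $\k$, and write $\HH$, $N$, $K_X$ for the
corresponding objects over $\k$.

\subsection{}
Passing to a generic $3$-dimensional section (or adding a coordinate)
does not change $\HH$. So we view $\A$ as an arrangement of lines in
$\CP^2$. Unless we say otherwise, a \emph{line} is a member of $\A$, and
a \emph{point} is a member of $\L_2(\A)$. A \emph{triangle} consists of
three non-concurrent lines, its \emph{sides}; its \emph{vertices} are
their three intersection points. The \emph{brackets} of a triangle are
the elements $[a,[b,c]]$, where $a,b,c$ are its sides in any order.

Set $V=\HH_1$, and let $V_X\subset V$ be spanned by the lines through $X$.
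We say that the elements of $\HH_2(X)$ are \emph{located} at $X$.
The following facts come straight from \eqref{eq:holo} and
\S\ref{subsect:split}.
\begin{itemize}
\item[(F1)] An iterated bracket of two or more lines lies in $\HH'(X)$ if
all these lines pass through $X$, and in $N$ if there is no such point.
By \eqref{eq:split}, $N_r$ is spanned by the non-concurrent brackets
$[a_1,[a_2,\dots[a_{r-1},a_r]\dots]]$.
\item[(F2)] $[K_X,\HH'(X)]\subset N$, since every $\pi_Y$ kills such a
bracket.
\item[(F3)] If $a,b$ pass through $Z$, then $[a,b]=-[a,z_Z-b]$.
Hence, for any line $h$, the space $\HH_2(Z)$ is spanned by the brackets
$[b,c]$ with $b,c\in\A_Z\setminus\{h\}$.
\end{itemize}

\begin{lemma}
\label{lem:replace}
Let $w\in\HH'(X)$. If the line $b$ passes through $X$ and the line $a$
does not, then $[a,[b,w]]\in[a,N]+[z_{a\cap b},N]$.
\end{lemma}

\begin{proof}
Set $b'=z_{a\cap b}-b$. The only line through both $X$ and $a\cap b$ is
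$b$, so $b'\in K_X$. By (F3) and the Jacobi identity,
\[
[a,[b,w]]=[b,[a,w]]-[[a,b'],w]=[z_{a\cap b},[a,w]]-[a,[b',w]].
\]
By (F2), both $[a,w]$ and $[b',w]$ belong to $N$.
\end{proof}

A non-concurrent bracket $[a_1,[a_2,\dots]]$ of degree at least $4$ either
has $[a_2,\dots]\in N$, or is of the form treated in the lemma. Therefore,
\begin{equation}
\label{eq:gen}
N_{r+1}=[V,N_r],\qquad\text{for all $r\ge3$}.
\end{equation}

\subsection{}
The next lemma is our tool for replacing $V$ in \eqref{eq:gen} by
something smaller.

\begin{lemma}
\label{lem:extract}
Let $\m\subset\HH$ and $E\subset N$ be graded subspaces, with
$N_3\subset E$. If $[\HH,E]\subset E+[\m,N]$, then $N=E+[\m,N]$.
\end{lemma}

\begin{proof}
Assume the conclusion in all degrees up to $r$, where $r\ge3$. Then $N_r$
is spanned by elements $n=[m_1,[m_2,\dots[m_j,u]\dots]]$, with
$m_i\in\m$, $u\in E$, and $j\ge0$. For $y\in\HH$, $m\in\m$, and $n'\in N$,
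we have
\[
[y,[m,n']]\equiv[[y,m],n']\pmod{[\m,N]}.
\]
Using this $j$ times, we find that, for $x\in V$, the element $[x,n]$ is
congruent to $[y,u]$, for some $y\in\HH$. By hypothesis and
\eqref{eq:gen}, the conclusion holds in degree $r+1$.
\end{proof}

\begin{lemma}
\label{lem:triangle}
Let $t$ be a bracket of a triangle, and let $y$ be a line or an iterated
bracket of lines. Let $S(t)\subset V$ be spanned by the three sides, and
let $V(t)$ be spanned by $S(t)$ and the elements $z_X$, for the three
vertices $X$. Then:
\begin{enumerate}
\item\label{tr1} $[t,y]\in[V(t),N]$.
\item\label{tr2} $[t,y]\in[S(t),N]$, if no vertex lies on all the lines
occurring in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $[t,y]$ is a signed sum of terms $[a,[b,[c,y]]]$, where
$a,b,c$ are the sides in some order. If some line occurring in $y$ misses
$X=b\cap c$, then $[b,[c,y]]\in N$, by (F1). Otherwise,
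Lemma~\ref{lem:replace} applies, with $w=[c,y]$.
\end{proof}

\begin{prop}
\label{prop:linear}
There is a subspace $V'\subset V$ of dimension at most $6\delta_3^{\k}$
such that $N_{r+1}=[V',N_r]$, for all $r\ge3$.
\end{prop}

\begin{proof}
Choose a basis of $N_3$ made of brackets of triangles, and let $V'$ be
the sum of the corresponding spaces $V(t)$. By
Lemma~\ref{lem:triangle}\eqref{tr1}, we may apply Lemma~\ref{lem:extract}
with $\m=V'$ and $E=N_3$.
\end{proof}

\section{Spanning sets of triangles}
\label{sect:triangles}

In this section and the next, $\k=\C$ and $d=\dim N_3\ge1$.

\subsection{}
Far fewer triangles than all of them are needed to span $N_3$.

\begin{lemma}
\label{lem:avoid}
The space $N_3$ is spanned by the brackets of either of the following
families:
\begin{enumerate}
\item\label{a1} the triangles with no vertex on $L$, where $L$ is any
given line in $\CP^2$, belonging to $\A$ or not;
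\item\label{a2} the triangles with no side through a given point $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{a1}
Let $E$ be the span of these brackets. We must show that
$[a,\HH_2(Y)]\subset E$, whenever the line $a$ misses the point $Y$.

First suppose $Y\notin L$ and $a\ne L$. At most one line $h$ through $Y$
contains $a\cap L$. If $b,c$ are two other lines through $Y$, then the
triangle $a,b,c$ has no vertex on $L$. By (F3), these brackets $[b,c]$
span $\HH_2(Y)$.

Next, suppose $Y\notin L$ and $a=L$. By \eqref{eq:holo}, the sum of all
lines is central in $\HH$, and $z_Y$ commutes with $\HH_2(Y)$. Thus, the
sum of the lines missing $Y$ commutes with $\HH_2(Y)$, and we are reduced
to the first case.

Finally, suppose $Y\in L$. By (F3), it is enough to consider $[a,[b,c]]$,
with $b,c\in\A_Y$ distinct and different from $L$. This element equals
$[b,[a,c]]-[c,[a,b]]$, and the points $a\cap c$ and $a\cap b$ are not on
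$L$. So the previous cases apply.

\eqref{a2}
Let $\mathfrak{k}$ be the subalgebra generated by the lines missing $X$.
If $a$ misses $X$ and $b$ passes through $X$, then
$[a,b]=-[a,z_{a\cap b}-b]\in\mathfrak{k}$. Hence $\mathfrak{k}$ is an
ideal, and $\HH=\HH(X)+\mathfrak{k}$. Since $\mathfrak{k}\subset K_X$ and
$\pi_X$ is injective on $\HH(X)$, we get $\mathfrak{k}=K_X$
(cf.~\cite[Proposition~3.3]{Lof}). So each element of $N_3$ is a
combination of brackets of three lines missing $X$. Projecting onto $N_3$
in \eqref{eq:split} removes the concurrent ones.
\end{proof}

\subsection{}
For each point $X$, fix a vector $\xi_X\in\C^3$ representing it.

\begin{prop}
\label{prop:lines}
There is a set $\B$ of at most $30d$ lines whose span $V_{\B}\subset V$
satisfies $N_{r+1}=[V_{\B},N_r]$, for all $r\ge3$.
\end{prop}

\begin{proof}
To an ordered triangle with bracket $t$ and vertices $X,Y,Z$, attach the
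tensor
\[
t\otimes\xi_X\xi_Y\xi_Z\in N_3\otimes\Sym^3(\C^3).
\]
This space has dimension $10d$. So there is a set $\T$ of at most $10d$
ordered triangles whose tensors span the same subspace as all the tensors
do. Let $\B$ be the set of their sides.

Let $L=\{f=0\}$ be any line in $\CP^2$. Evaluation at $f$ takes the above
tensor to $f(\xi_X)f(\xi_Y)f(\xi_Z)\,t$. By
Lemma~\ref{lem:avoid}\eqref{a1}, it follows that $N_3$ is spanned by the
brackets of those triangles in $\T$ with no vertex on $L$.

Given a line or an iterated bracket of lines, $y$, choose $L$ so that it
contains the intersection of the lines occurring in $y$.
Lemma~\ref{lem:triangle}\eqref{tr2} then gives
$[y,N_3]\subset[V_{\B},N]$. Now apply Lemma~\ref{lem:extract}, with
$\m=V_{\B}$ and $E=N_3$.
\end{proof}

Put $k=\lfloor8\sqrt d\rfloor$. Call a point \emph{large} if more than $k$
lines of $\B$ pass through it, and \emph{small} otherwise. There are at
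most $k$ large points. Indeed, two points share at most one line, so
$k+1$ large points would account for at least
$(k+1)+k+\dots+1>32d$ lines of $\B$.

\subsection{}
The square root in Theorem~\ref{thm:main} comes from the following fact
of linear algebra.

\begin{lemma}
\label{lem:rank}
Let $\tau\colon V\times V\times V\to N_3$ be a trilinear map whose values
span $N_3$, and such that $\tau(a,b,c)+\tau(b,c,a)+\tau(c,a,b)=0$.
Set $s=\lfloor4\sqrt d\rfloor$. Then $N_3=\sum_{i}\tau(v_i,V,V)$, for all
$(v_1,\dots,v_s)$ in a non-empty Zariski open subset of $V^s$.
\end{lemma}

\begin{proof}
The condition is open, so it suffices to find one tuple, of length at
most $s$. For $v\in V$, let $\tau_v=\tau(v,\cdot,\cdot)\colon
V\otimes V\to N_3$. Choose $v_1,v_2,\dots$ in turn, so that at each step
$E_j=\sum_{i\le j}\im\tau_{v_i}$ has the largest possible dimension.
For some $j\le\lceil\sqrt d\rceil$, the number $\rho=\dim E_j/E_{j-1}$ is
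at most $\sqrt d$.

Let $\bar\tau_v\colon V\otimes V\to N_3/E_{j-1}$ be induced by $\tau_v$.
Among these maps, $\bar\tau_{v_j}$ has the maximal rank, $\rho$. Hence,
each $\bar\tau_v$ sends $\ker\bar\tau_{v_j}$ into $\im\bar\tau_{v_j}$;
otherwise, $\bar\tau_{v_j+\epsilon v}$ would have larger rank, for small
$\epsilon\ne0$. Pick tensors $b_i\otimes c_i$, $1\le i\le\rho$, spanning a
complement of $\ker\bar\tau_{v_j}$. Then
\[
N_3=E_j+\sum_{i=1}^{\rho}\tau(V,b_i,c_i)
\subset E_j+\sum_{i=1}^{\rho}\big(\im\tau_{b_i}+\im\tau_{c_i}\big),
\]
by the cyclic identity. The vectors $v_1,\dots,v_j$, $b_i$, $c_i$ number
$j+2\rho\le4\sqrt d$.
\end{proof}

\begin{prop}
\label{prop:present}
There are a subspace $W_0\subset V$ of dimension at most $40\sqrt d$, and
a set $P$ of at most $20d$ non-zero brackets of two lines, with the
following properties.
\begin{enumerate}
\item\label{p1} For each point $X$, the space $N_3$ is spanned by
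elements $[v,p]$, with $v\in W_0\cap K_X$, and $p\in P$ not located at $X$.
\item\label{p2} For any two points $X\ne X'$, the space $N_3$ is spanned
by elements $[v,p]$, with $v\in W_0$, and $p\in P$ located at neither $X$
nor $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a vector $\xi_0\in\C^3$ lying on no plane of $\A$, and normalize the
equation $f_a$ of each line $a$ by $f_a(\xi_0)=1$. Let $\Phi$ be the space
of functions $a\mapsto g(f_a)$ on $\A$, where $g$ is a polynomial of
degree at most $3$ on the affine plane $\{f\mid f(\xi_0)=1\}$.
Then $\dim\Phi\le10$. For $\varphi\in\Phi$ and $v=\sum_a v(a)\,a\in V$,
set $\varphi v=\sum_a\varphi(a)v(a)\,a$.

For a point $X$, and for a line $L=\{f=0\}$ in $\CP^2$, define functions
on $\A^3$ by
\begin{align*}
\omega_X(a,b,c)&=\det(f_a,f_b,f_c)\,f_a(\xi_X)\,f_b(\xi_X)\,f_c(\xi_X),\\
\omega_L(a,b,c)&=\det(f_a,f_b,f_c)\det(f,f_a,f_b)\det(f,f_b,f_c)\det(f,f_c,f_a).
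\end{align*}
They are non-zero precisely on the triangles with no side through $X$,
respectively, with no vertex on $L$. They are cubic forms in $\xi_X$,
respectively, in $f$, so together they span a space $\Omega$ of dimension
at most $20$. Each $\omega\in\Omega$ is invariant under cyclic
permutations, vanishes on concurrent triples, and has
$\omega(\cdot,b,c)\in\Phi$ for all lines $b,c$.

Define a trilinear map $\tau_\omega\colon V\times V\times V\to N_3$ by
$\tau_\omega(a,b,c)=\omega(a,b,c)\,[a,[b,c]]$, for lines $a,b,c$.
It satisfies the cyclic identity of Lemma~\ref{lem:rank}, and
\begin{equation}
\label{eq:tau}
\tau_\omega(v,b,c)=[\varphi v,[b,c]],\qquad\text{where}\quad
\varphi=\omega(\cdot,b,c).
\end{equation}
By Lemma~\ref{lem:avoid}, the values of $\tau_\omega$ span $N_3$ if
$\omega=\omega_X$ or $\omega=\omega_L$. Choose $v_1,\dots,v_s$ satisfying
the conclusion of Lemma~\ref{lem:rank} for all the $\omega_X$, and for all
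the $\omega_L$ with $L$ joining two points; these are finitely many
conditions. Let $W_0$ be spanned by the vectors $\varphi v_i$, with
$\varphi\in\Phi$.

Each triple $(i,b,c)$ defines an element
$\omega\mapsto\tau_\omega(v_i,b,c)$ of $\Hom(\Omega,N_3)$, a space of
dimension at most $20d$. Select at most $20d$ triples giving a basis for
the span of all these elements, and let $P$ consist of the corresponding
brackets $[b,c]$. For each of the finitely many functions $\omega$ above,
$N_3$ is then spanned by the elements $\tau_\omega(v_i,b,c)$ with
$(i,b,c)$ selected.

Take $\omega=\omega_X$. In \eqref{eq:tau}, the vector $\varphi v_i$
involves no line through $X$, and it vanishes if $b\cap c=X$. This proves
\eqref{p1}. To prove \eqref{p2}, take $\omega=\omega_L$, with $L$ joining
$X$ to $X'$. Now $\varphi=0$ if $b\cap c\in L$.
\end{proof}

\section{Degrees $4$ and $5$}
\label{sect:45}

\subsection{}
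We first enlarge $W_0$. For a finite set $S$ and $j\ge1$, the space
$\C^S$ has a subspace of dimension at most $j$ which projects onto
$\C^{S'}$, for every $S'\subset S$ with $\abs{S'}\le j$; the rows of a
Vandermonde matrix span one. Add to $W_0$ such a subspace for $S=\B$ and
$j=2k$, and, for each large point $Y$, one for $S=\A_Y$ and $j=2$.
We obtain a space $W\subset V$ with
\begin{equation}
\label{eq:dimW}
\dim W\le 40\sqrt d+2k+2k\le72\sqrt d,
\end{equation}
and with the following two properties.
\begin{itemize}
\item[(W1)] Given at most two small points, $V_{\B}$ lies in the span of
$W$ and the lines of $\B$ missing those points.
\item[(W2)] Given a large point $Y$ and two lines $h,h'$, the space $V_Y$
lies in the span of $W$ and the lines in $\A_Y\setminus\{h,h'\}$.
\end{itemize}

We also need two computations. Let $v\in W$, let $p$ be located at $Y$,
and let $e$ be a line missing $Y$. Since $[e,p]\in N_3$, the Jacobi
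identity gives
\begin{equation}
\label{eq:move}
[e,[v,p]]\equiv[[e,v],p]\pmod{[W,N_3]}.
\end{equation}
Here, $[e,v]$ is a sum of elements located at points of $e$. If
$v\in K_X$, then no term located at $X$ is needed.

Next, let $b,c$ be lines meeting at $Y$, and let $q$ be located at
$Z\ne Y$. One of the two lines, say $c$, misses $Z$. Set $b'=b$ if $b$
misses $Z$, and $b'=b-z_Y$ otherwise. Then $[b,c]=[b',c]$, and
$b',c\in K_Z$. By (F2),
\begin{equation}
\label{eq:pq}
[[b,c],q]=[b',[c,q]]-[c,[b',q]]\in[\spn(b,c,z_Y),N_3].
\end{equation}

\subsection{}
Write $\HH_2^{X,Y}=\bigoplus_{Z\ne X,Y}\HH_2(Z)$.

\begin{prop}
\label{prop:four}
There is a subspace $Q\subset\HH_2$ of dimension at most $9d$ such that,
for each point $X$,
\begin{equation}
\label{eq:four}
N_4=[W,N_3]+\sum_{Y\ne X}\ \sum_{p\in P\cap\HH_2(Y)}
\big[p,\,Q\cap\HH_2^{X,Y}\big].
\end{equation}
\end{prop}

\begin{proof}
Let $R$ be the right side, with $\HH_2^{X,Y}$ in place of
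$Q\cap\HH_2^{X,Y}$. Clearly, $R\subset N_4$; we first show that equality
holds. By Propositions~\ref{prop:lines} and \ref{prop:present}\eqref{p1},
it is enough to check that $[V_{\B},t]\subset R$, for $t=[v,p]\in N_3$,
with $v\in W\cap K_X$ and $p\in P$ located at a point $Y\ne X$.

If the line $e$ misses $Y$, then $[e,t]\in R$, by \eqref{eq:move}.
If $Y$ is small, this suffices, by (W1). If $Y$ is large, it remains to
show that $[V_Y,N_3]\subset R$. By
Proposition~\ref{prop:present}\eqref{p2}, $N_3$ is spanned by elements
$t'=[v',p']$, with $v'\in W$ and $p'\in P$ located at a point
$Y'\ne X,Y$. By (W2), we need only consider $[e,t']$ for lines $e$ through
$Y$ which miss both $X$ and $Y'$. For such a line,
$[e,v']\in\HH_2^{X,Y'}$, and \eqref{eq:move} gives $[e,t']\in R$.

To construct $Q$, assign distinct scalars $\lambda_Z$ to the points, and
let $D$ be the operator on $\HH_2$ which acts on $\HH_2(Z)$ by
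$\lambda_Z$. The image of $(D-\lambda_X)(D-\lambda_Y)$ is $\HH_2^{X,Y}$.
For $p\in P$ located at $Y\ne X$, the linear map
\[
\HH_2\to N_4,\qquad q\mapsto[p,(D-\lambda_X)(D-\lambda_Y)q]
\]
has rank at most $3d$, by \eqref{eq:pq}. There are finitely many such
maps. Thus, for general $q_1,\dots,q_{3d}\in\HH_2$, the image of each map
is spanned by its values on the $q_i$. Let $Q$ be spanned by the elements
$q_i$, $Dq_i$, and $D^2q_i$. Then
$[p,\HH_2^{X,Y}]=[p,Q\cap\HH_2^{X,Y}]$, as required.
\end{proof}

\begin{prop}
\label{prop:five}
$N_5=[W,N_4]+[\HH_2,N_3]$.
\end{prop}

\begin{proof}
Denote the right side by $R$. For $x\in V$, $w\in W$, and $t\in N_3$, we
have $[x,[w,t]]=[w,[x,t]]+[[x,w],t]$. Hence,
\begin{equation}
\label{eq:commute}
[V,[W,N_3]]\subset R.
\end{equation}

\begin{claim}
\label{claim1}
If $p$ and $q$ are located at points $Y$ and $Z$, and the line $x$ misses
both, then $[x,[p,q]]\in R$.
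\end{claim}

Indeed, $[x,[p,q]]=[[x,p],q]+[p,[x,q]]$, with $[x,p]$ and $[x,q]$ in $N_3$.

\begin{claim}
\label{claim2}
If $Y$ is a large point, then $[V_Y,[V_Y,N_3]]\subset R$.
\end{claim}

By Proposition~\ref{prop:present}\eqref{p1}, it is enough to treat
$[x,[e,t]]$, where $x,e\in V_Y$ and $t=[v,p]\in N_3$, with
$v\in W\cap K_Y$ and $p$ located at a point $Y'\ne Y$. By (W2) and
\eqref{eq:commute}, we may assume $e$ is a line through $Y$ which misses
$Y'$. Using (W2) again, we may then assume $x$ is a line through $Y$ which
misses $Y'$ and differs from $e$. By \eqref{eq:move} and
\eqref{eq:commute}, $[x,[e,t]]\equiv[x,[[e,v],p]]$ modulo $R$. Since
$v\in K_Y$, the element $[e,v]$ is a sum of elements located at points of
$e$ other than $Y$. The line $x$ misses all those points, because it meets
$e$ at $Y$. So Claim~\ref{claim2} follows from Claim~\ref{claim1}.

We can now finish the proof. We know that $N_5=[V_{\B},N_4]$. In view of
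Proposition~\ref{prop:four} and \eqref{eq:commute}, it remains to show
that $[V_{\B},[p,q]]\subset R$, for $p$ and $q$ located at distinct points
$Y$ and $Z$. By (W1), it suffices to consider $[x,[p,q]]$, where the line
$x$ misses whichever of $Y$ and $Z$ are small. If $x$ misses both points,
Claim~\ref{claim1} applies. Otherwise, $x$ passes through a large one,
say $Y$. Then $[p,q]\in[V_Y,N_3]$ by \eqref{eq:pq}, and
Claim~\ref{claim2} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

\subsection{}
Part \eqref{t1} follows from Proposition~\ref{prop:linear}. If $d=0$, it
implies the other parts, so let $d\ge1$, and work over $\C$. Set
$U=\spn(P)+Q\subset\HH_2$, a space of dimension at most $29d$. We apply
Lemma~\ref{lem:extract} to
\[
\m=W\oplus U\qquad\text{and}\qquad E=N_3\oplus N_4 .
\]

By \eqref{eq:split} and (F2), $\HH'$ is spanned by elements $y$ for which
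there is a point $X$ with $[y,K_X]\subset N$. Fix such $y$ and $X$. The
Jacobi identity shows that
\begin{equation}
\label{eq:two}
[y,[m,m']]=[m,[y,m']]-[m',[y,m]]\in[\m,N],
\quad\text{for $m,m'\in\m\cap K_X$}.
\end{equation}
By Proposition~\ref{prop:present}\eqref{p1}, $N_3$ is spanned by brackets
$[m,m']$ of this kind. Hence,
\begin{equation}
\label{eq:three}
[\HH',N_3]\subset[\m,N].
\end{equation}
By Proposition~\ref{prop:four}, $N_4$ is spanned by brackets $[m,m']$ of
the same kind, together with elements $[w,t]$, where $w\in W$ and
$t\in N_3$. For the latter, $[y,[w,t]]=[w,[y,t]]+[[y,w],t]$ lies in
$[\m,N]$, by \eqref{eq:three}. Thus, $[\HH',N_4]\subset[\m,N]$.

Finally, $[V,N_3]\subset E$, while $[V,N_4]=N_5\subset[\m,N]$, by
Proposition~\ref{prop:five} and \eqref{eq:three}. So the hypothesis of
Lemma~\ref{lem:extract} is satisfied, and we conclude that
\begin{equation}
\label{eq:final}
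N_r=[W,N_{r-1}]+[U,N_{r-2}],\qquad\text{for all $r\ge5$}.
\end{equation}
Together with \eqref{eq:dimW}, this proves Part \eqref{t2}.

Let $M=\max\{\delta_4,73d^{3/2}\}$. The inequality
$\delta_r\le(73\sqrt d)^{r-4}M$ holds for $r=3$ and $r=4$. Since
$72\cdot73+29\le73^2$, it holds for all $r$, by Part \eqref{t2} and
induction. By Part \eqref{t1}, $\delta_4\le6d^2$, and so $M\le73d^2$.
This proves Part \eqref{t3}.\hfill\qed

\subsection{Proof of the corollaries}
We return to integer coefficients. If $N_s=0$, then Part \eqref{t1} gives
$N_r\otimes\k=0$ for all fields $\k$ and all $r\ge s$, whence $N_r=0$.
So $\pi'$ is an isomorphism in those degrees, and $\HH_r$ is torsion-free.
The map $\Psi$ is onto and has torsion kernel; hence, it is also an
isomorphism in those degrees. This proves Corollary~\ref{cor:single}.

The minimal number of generators of $N_r$ is $\max_{\k}\delta_r^{\k}$,
which is at most $g(6g)^{r-3}$. By \eqref{eq:split}, the torsion subgroup
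of $\HH_r$ lies in $N_r$, and $\Psi$ maps it onto that of $\gr_r(G)$.
This proves Corollary~\ref{cor:torsion}.

Corollary~\ref{cor:asymp} follows from \eqref{eq:main}, since
$\phi_r(F_n)\sim n^r/r$ for $n\ge2$, by Witt's formula.\hfill\qed

\section{Chen ranks}
\label{sect:chen}

The Chen ranks of $G$ are the numbers $\theta_r(G)=\phi_r(G/G'')$. Aprodu,
Farkas, Raicu, and Suciu \cite{AFRS} have recently expressed them in terms
of resonance, in the range $r\ge\abs{\A}-1$. Our method gives an estimate
valid in all degrees, this time with the exponent $(r-1)/2$. It reduces to
the formula of \cite{CS}, \cite{PS06} when $\delta_3=0$.

\begin{theorem}
\label{thm:chen}
For every arrangement and all $r\ge3$,
\[
0\le\theta_r(G)-\sum_{X\in\L_2(\A)}\theta_r(F_{\mu(X)})
\le72^{r-3}\,\delta_3^{(r-1)/2}.
\]
\end{theorem}

\begin{proof}
Work over $\C$. By \cite[Theorem~11.1]{PS04}, $\theta_r(G)$ is the
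dimension of $(\HH'/\HH'')_r$, for $r\ge2$. Since $\pi'$ is onto, the
difference in the statement equals $\dim\overline N_r$, where
$\overline N$ is the image of $N$ in $\HH'/\HH''$. We may assume
$d=\delta_3\ge1$. Now, $\overline N$ is a module over $\Sym(V)$, generated
by $\overline N_3$, according to \eqref{eq:gen}. By
Proposition~\ref{prop:four}, $V\cdot\overline N_3=W\cdot\overline N_3$.
Therefore, $\overline N_r=\Sym^{r-3}(W)\cdot\overline N_3$, and
\eqref{eq:dimW} gives the bound.
\end{proof}

\section{An extremal family}
\label{sect:extremal}

\subsection{Proof of Theorem~\ref{thm:sharp}}
For $m\ge2$, let $\A_m$ be the arrangement in $\C^3$ defined by the
polynomial
\[
z\,(x-y)\prod_{i=1}^m(x-iz)(y-iz).
\]
Its projectivized complement is the space of ordered pairs of distinct
points in $\C\setminus\{1,\dots,m\}$. Thus, $\A_m$ is fiber-type, with
exponents $1,m,m+1$. The LCS formula of Falk and Randell \cite{FR} gives
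$\phi_r(G)=\phi_r(F_m)+\phi_r(F_{m+1})$, for $r\ge2$. There are two points
with $\mu=m$ on the line $z=0$, and $m$ points $(i:i:1)$ with $\mu=2$;
all the others have $\mu=1$. Hence,
\begin{equation}
\label{eq:family}
\delta_r=\phi_r(F_{m+1})-\phi_r(F_m)-m\,\phi_r(F_2).
\end{equation}
By Witt's formula, $\delta_3=m(m-1)$ and
$\delta_4=\tfrac12m(m-1)(2m+5)\le4\delta_3^{3/2}$.

Let $y_0,\dots,y_m$ be free generators of $\LL_{m+1}$. The right side of
\eqref{eq:family} is the rank of the sum of those multigraded pieces of
$\LL_{m+1}$, of total degree $r$, which involve $y_0$ and at least two
other generators. The brackets
$[y_{i_1},[\dots[y_{i_{r-1}},y_0]\dots]]$, with $i_1,\dots,i_{r-1}\ge1$
not all equal, are linearly independent elements of this sum. So, for
$r\ge3$,
\[
\delta_r\ \ge\ m^{r-1}-m\ \ge\ m^{r-2}(m-1)\ \ge\ \big(m(m-1)\big)^{(r-1)/2}.
\]
This completes the proof.\hfill\qed

\begin{remark}
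We expect the arrangements $\A_m$ to be extremal in every degree, in the
sense that $\delta_r\le C^r\delta_3^{(r-1)/2}$ for all arrangements and
all $r\ge3$, with $C$ an absolute constant. By \eqref{eq:main}, this is
equivalent to the single estimate $\delta_4=O(\delta_3^{3/2})$, which we
have not been able to prove. The obstacle is the second summand in
\eqref{eq:four}: the space $[W,N_3]$ already has dimension at most
$72\,\delta_3^{3/2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
\emph{Suciu's conjecture on hyperplane arrangements},
arXiv:2610.06683.

\bibitem{CS} D.~Cohen, A.~Suciu,
\emph{Alexander invariants of complex hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{351} (1999), 4043--4067.

\bibitem{Fa} M.~Falk,
\emph{The cohomology and fundamental group of a hyperplane complement},
Contemp. Math. \textbf{90} (1989), 55--72.

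\bibitem{FR} M.~Falk, R.~Randell,
\emph{The lower central series of a fiber-type arrangement},
Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{Fl} H.~Flanders,
\emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Ko} T.~Kohno,
\emph{On the holonomy Lie algebra and the nilpotent completion of the
fundamental group of the complement of hypersurfaces},
Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem{LS} P.~Lima-Filho, H.~Schenck,
\emph{Holonomy Lie algebras and the LCS formula for subarrangements of
$A_n$}, Int. Math. Res. Not. (2009), 1421--1432.

\bibitem{Lof} C.~L\"ofwall,
\emph{Decomposition theorems for a generalization of the holonomy Lie
algebra of an arrangement}, arXiv:1412.3068.

\bibitem{Lov} L.~Lov\'asz,
\emph{Flats in matroids and geometric graphs},
in: Combinatorial surveys, Academic Press, London, 1977, 45--86.

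\bibitem{MP} M.~Markl, S.~Papadima,
\emph{Homotopy Lie algebras and fundamental groups via deformation theory},
Ann. Inst. Fourier \textbf{42} (1992), 905--935.

\bibitem{PS04} S.~Papadima, A.~Suciu,
\emph{Chen Lie algebras},
Int. Math. Res. Not. (2004), 1057--1086.

\bibitem{PS06} S.~Papadima, A.~Suciu,
\emph{When does the associated graded Lie algebra of an arrangement group
decompose?}, Comment. Math. Helv. \textbf{81} (2006), 859--875.

\bibitem{PoS} R.~Porter, A.~Suciu,
\emph{Homology, lower central series, and hyperplane arrangements},
Eur. J. Math. \textbf{6} (2020), 1039--1072.

\bibitem{SS} H.~Schenck, A.~Suciu,
\emph{Lower central series and free resolutions of hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{354} (2002), 3409--3433.

\bibitem{Su} A.~Suciu,
\emph{On the topology and combinatorics of decomposable arrangements},
arXiv:2404.04784.

\end{thebibliography}

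\end{document}
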